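\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\dZ}[1]{\|#1\|_{\mathbb T}}

\begin{document}

\title[Optimal size conditions for rough commutators]{Optimal size conditions in the endpoint estimate for commutators of rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{\Omega,b}$ be the commutator of a BMO function $b$ with the singular integral whose kernel is $\Omega(x)/|x|^d$. Its endpoint estimate of $L\log L$ type is known for $\Omega\in L(\log L)^2(S^{d-1})$. We prove it when the odd part of $\Omega$ is in $L\log L$ and the even part is in an explicit class $\M\supsetneq L(\log L)^2$. For $d\ge3$ we show that $\M$ is the best possible size condition. For maximal commutators of order $k$ we prove the endpoint estimate when the odd part is in $L(\log L)^k$ and the even part is in $L(\log L)^{k+1}$. Neither Orlicz class can be enlarged, in any dimension $d\geq 2$.
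\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and put $\Phi_k(t)=t\log^k(e+t)$. Coifman, Rochberg and Weiss \cite{crw} showed that the commutator $bTf-T(bf)$ of a Calder\'on-Zygmund operator $T$ with $b\in\BMO(\R^d)$ is bounded on $L^p$ for $1<p<\infty$. P\'erez \cite{pe} found the substitute at $p=1$. It is the case $k=1$ of the following inequality, for an operator $U$ depending on $b$:
\begin{equation}\label{end}
|\{x\in\R^d:|Uf(x)|>\lambda\}|\le C\int_{\R^d}\Phi_k\Big(\frac{\|b\|^k_{\BMO}|f(x)|}{\lambda}\Big)dx,\qquad\lambda>0.
\end{equation}
We always take $b$ real valued and $f$ bounded with compact support. The inequality then extends by density.

Let $\Omega$ be homogeneous of degree zero, integrable on $S^{d-1}$, and of mean value zero. For $k\ge0$ and $\eps>0$ set
$$T^k_{\Omega,b;\eps}f(x)=\int_{|x-y|>\eps}(b(x)-b(y))^k\frac{\Omega(x-y)}{|x-y|^d}f(y)\,dy.$$
Let $T^k_{\Omega,b}f$ be the limit as $\eps\to0$, and let $T^{k,*}_{\Omega,b}f=\sup_\eps|T^k_{\Omega,b;\eps}f|$. For $k=0$ we write $T_{\Omega;\eps}$, $T_\Omega$, $T^*_\Omega$, and we put $T_{\Omega,b}=T^1_{\Omega,b}$.

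For $\Omega\in L\log L(S^{d-1})$, the operators $T_\Omega$ and $T_\Omega^*$ are bounded on $L^p$ by Calder\'on and Zygmund \cite{cz}. They are of weak type $(1,1)$ by Seeger \cite{se} and Lai \cite{lai} respectively; see also \cite{bs}. Hu \cite{hu} proved that $T^k_{\Omega,b}$ is bounded on $L^p$ if $\Omega\in L(\log L)^{k+1}$. Lan, Tao and Hu \cite{lth} obtained \eqref{end} for $T_{\Omega,b}$ when $\Omega\in L^q$, $q>1$. The best endpoint result known to us is the following. It is due to Hu and Tao \cite{ht} for $T_{\Omega,b}$, and to Lin and Xue \cite{lx} for the maximal operator.

\begin{theorem}\label{known}
If $\Omega\in L(\log L)^2(S^{d-1})$ has mean value zero, then $T_{\Omega,b}$ and $T^{1,*}_{\Omega,b}$ satisfy \eqref{end} with $k=1$.
\end{theorem}

Our aim is to find how large $\Omega$ may really be. Let $\Omega_o$ and $\Omega_e$ be its odd and even parts, and put
$$\tau_\Omega(t)=\int_{S^{d-1}}(|\Omega(\theta)|-t)_+\,d\theta,\qquad N_\nu=2^\nu\quad(\nu=0,1,2,\dots).$$
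An integrable $\Omega$ is in $L(\log L)^k$ exactly when $\sum_\nu N_\nu^k\tau_\Omega(2^{N_\nu})<\infty$. We say that $\Omega\in\M$ if
$$[\Omega]_\M=\|\Omega\|_1+\sup_J\frac1{\log(1+\#J)}\sum_{\nu\in J}N_\nu^2\,\tau_\Omega(2^{N_\nu})<\infty,$$
where $J$ runs over the finite nonempty sets of indices. Then $L(\log L)^2\subsetneq\M\subset L\log L$. For example, $\tau_\Omega(t)\approx(\log t)^{-2}(\log\log t)^{-1}$ is allowed in $\M$ but not in $L(\log L)^2$. By convexity, $\tau_{\Omega_o},\tau_{\Omega_e}\le\tau_\Omega$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ have mean value zero, with $\Omega_o\in L\log L(S^{d-1})$ and $\Omega_e\in\M$. Then for every $b\in\BMO(\R^d)$, $T_{\Omega,b}$ satisfies \eqref{end} with $k=1$. The constant depends only on $d$ and on upper bounds for $\int\Phi_1(|\Omega_o|)$ and $[\Omega_e]_\M$.
\end{theorem}

For maximal truncations and higher orders we have the next theorem.

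\begin{theorem}\label{max}
Let $k\ge1$, and let $\Omega$ have mean value zero, with $\Omega_o\in L(\log L)^k(S^{d-1})$ and $\Omega_e\in L(\log L)^{k+1}(S^{d-1})$. Then for every $b\in\BMO(\R^d)$, $T^{k,*}_{\Omega,b}$ satisfies \eqref{end}.
\end{theorem}

Both hypotheses of Theorem \ref{max} are optimal among Orlicz conditions. In particular, $L\log L$ does not suffice for a general kernel, even for the $L^2$ boundedness of $T_{\Omega,b}$.

\begin{theorem}\label{orlicz}
Let $d\ge2$, $k\ge1$, and let $\Psi$ be a Young function. Suppose that $\liminf_{t\to\infty}\Psi(t)/\Phi_{k+1}(t)=0$. Then there are $b\in\BMO(\R^d)$ and an even $\Omega$ of mean value zero with $\int\Psi(|\Omega|)<\infty$, such that $T^k_{\Omega,b}$ fails \eqref{end} and is not of weak type $(p,p)$ for any $p\in(1,\infty)$. If $\liminf_{t\to\infty}\Psi(t)/\Phi_k(t)=0$, the same holds with an odd $\Omega$.
\end{theorem}

For $d\geq3$, the class $\M$ is optimal in a much stronger sense.

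\begin{theorem}\label{ri}
Let $d\ge3$ and $\Omega_0\in L^1(S^{d-1})$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Omega_0\in\M$.
\item[(b)] $T_{\Omega,b}$ satisfies \eqref{end} with $k=1$, with one constant for all $b\in\BMO(\R^d)$ and all $\Omega$ of mean value zero such that $\tau_\Omega\le\tau_{\Omega_0}$ on $[0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
The inequality $\tau_\Omega\le\tau_{\Omega_0}$ is the Hardy-Littlewood-P\'olya order. It implies $\|\Omega\|_X\le\|\Omega_0\|_X$ in every rearrangement invariant Banach function space $X$ on the sphere. So for $d\ge3$, if the endpoint estimate holds uniformly for the mean zero kernels in the unit ball of such an $X$, then $X\subset\M$. For $d=2$, and for odd kernels alone, we prove optimality only among Orlicz classes. We also leave open whether Theorem \ref{main} holds for $T^{1,*}_{\Omega,b}$.
\end{remark}

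\begin{remark}
We decompose $\Omega$ by size, as in \cite{se,ht}, and cut $f$ at a different height for each piece of $\Omega$. On the part of $f$ above that height, the logarithm in \eqref{end} compensates for the missing integrability of $\Omega$. The part below it is handled by $L^p$ bounds. For odd kernels this is an extrapolation argument in the manner of Yano. For even kernels it rests on a new cancellation between the pieces of $\Omega$, inequality \eqref{key2}, whose proof uses a covering argument of Dudley \cite{du}. The conjugation by $e^{zb}$ comes from \cite{crw}, and it was combined with interpolation in \cite{ht,lx}. We apply it to the whole Calder\'on-Zygmund sum, so Seeger's estimates can be quoted as they stand.
\end{remark}

Section 2 collects the tools. Section 3 derives Theorems \ref{main} and \ref{max} from two inequalities, \eqref{key1} and \eqref{key2}, which are proved in Sections 4 and 5. Section 6 contains the proofs of Theorems \ref{orlicz} and \ref{ri}.

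We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $d$, $k$ and the size bounds assumed on the kernel. For a cube $Q$, $\ell(Q)$ is its side length, $\av{g}{Q}$ is the average of $g$ over $Q$, and $Q^s=2^{s+3}Q$ is the concentric dilate. Also $x'=x/|x|$, $p'=p/(p-1)$, and $M$ applied to a function is the Hardy-Littlewood maximal operator.

\section{Preliminary results}

In Sections 2--5 we assume that $b$ is bounded and $\|b\|_{\BMO}\le1$. No final estimate depends on $\|b\|_\infty$. By the John-Nirenberg inequality there is $\kappa=\kappa(d)>0$ such that, for all cubes $Q$,
\begin{equation}\label{jn}
\av{e^{3\kappa|b-\av bQ|}}{Q}\lesssim1 .
\end{equation}
Hence the weights $e^{\pm2\kappa b}$ have bounded $A_2$ constants. Since $a^lt\lesssim\Phi_k(t)+e^{3\kappa a}$ for $a,t\ge0$ and $0\le l\le k$, we also have
\begin{equation}\label{young}
\av{|b-\av bQ|^l|f|}{Q}\lesssim1+\av{\Phi_k(|f|)}{Q}.
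\end{equation}
Recall too that $|\av bQ-\av b{Q^s}|\lesssim s$ for $s\ge1$.

We use three known bounds for kernels $\omega$ of mean value zero:
\begin{align}
\|T^*_\omega\|_{2\to2}&\lesssim1+\textstyle\int\Phi_1(|\omega|),\label{f1}\\
\|T^*_\omega\|_{p\to p}&\lesssim p'\|\omega\|_1\qquad(\omega\text{ odd},\ 1<p\le2),\label{f2}\\
\|T^*_\omega\|_{L^2(w)\to L^2(w)}&\lesssim[w]_{A_2}^2\|\omega\|_\infty.\label{f3}
\end{align}
The first two come from the method of rotations \cite{cz}. The factor $p'$ is the growth of the norm of the maximal Hilbert transform. The third is in \cite{dhl}. If $\omega\in L\log L$ and $g\in L^2$, then $T_{\omega;\eps}g$ converges almost everywhere \cite{cz}.

For $N\ge1$, call $\omega$ an \emph{$N$-block} if $\int\omega=0$, $\|\omega\|_1\le1$ and $\|\omega\|_\infty\le8^N$.

\begin{lemma}\label{block}
Let $\omega$ be an $N$-block and $0\le l\le k$. Then $\|T^{l,*}_{\omega,b}\|_{2\to2}\lesssim N^{l+1}$. If $\omega$ is odd, then $\|T^{l,*}_{\omega,b}\|_{p\to p}\lesssim p'(N+p')^l$ for $1<p\le2$.
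\end{lemma}

\begin{proof}
Let $\eps(x)>0$ be measurable with finitely many values, and set
$$U_zf(x)=e^{zb(x)}T_{\omega;\eps(x)}(e^{-zb}f)(x).$$
It suffices to bound the $l$-th derivative of $U_z$ at $z=0$. If ${\rm Re}\,z=0$, then $\|U_z\|_{q\to q}\le\|T^*_\omega\|_{q\to q}$. If $|{\rm Re}\,z|=\kappa$, then $\|U_z\|_{2\to2}\lesssim8^N$ by \eqref{f3}.

For $0\le\vartheta\le(N+p')^{-1}$ define $q$ by $1/p=(1-\vartheta)/q+\vartheta/2$. Then $2\le q'\le2p'$, and $q=2$ if $p=2$. Stein's interpolation theorem gives
$$\|U_z\|_{p\to p}\le\|T^*_\omega\|_{q\to q}^{1-\vartheta}(C8^N)^\vartheta\lesssim1+\|T^*_\omega\|_{q\to q},\qquad|{\rm Re}\,z|=\kappa\vartheta.$$
The right side is $O(N)$ for $p=2$ by \eqref{f1}, and $O(p')$ for odd $\omega$ by \eqref{f2}. Cauchy's formula on the circle $|z|=\kappa/(N+p')$ finishes the proof.
\end{proof}

Call $\{h_Q\}_{Q\in\mathcal S}$ \emph{admissible} if $\mathcal S$ consists of disjoint dyadic cubes with $\Sigma=\sum_Q|Q|<\infty$, and each $h_Q$ is supported in $Q$ with $\int h_Q=0$ and $\|h_Q\|_1\le|Q|$. The next lemma combines Propositions 1 and 2 of \cite{se}.

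\begin{lemma}[Seeger]\label{seeger}
There are $n_0\in\mathbb N$ and $\delta_0\in(0,1]$, depending only on $d$, with the following property. Let $H_j$, $j\in\Z$, be supported in $\{2^{j-1}\le|x|\le2^{j+1}\}$ and satisfy $|\partial_r^lH_j(r\theta)|\le2^{-j(d+l)}$ for $0\le l\le n_0$ and $\theta\in S^{d-1}$. Then for every admissible family and every $s\ge4$,
$$\sum_j\sum_{\ell(Q)=2^{j-s}}H_j*h_Q=u+v,\qquad\|u\|_2^2+\|v\|_1\lesssim2^{-\delta_0s}\Sigma.$$
\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{max}}

Fix a smooth $\phi\ge0$ supported in $[1/2,2]$ with $\sum_j\phi(2^{-j}r)=1$ for $r>0$. Put
$$K^\omega_{Q,s}(x)=\frac{\omega(x')}{|x|^d}\phi\Big(\frac{|x|}{2^s\ell(Q)}\Big),\qquad K^{\omega,\eps}_{Q,s}=K^\omega_{Q,s}\chi_{\{|x|>\eps\}}.$$
We need two inequalities. First, there is $\delta=\delta(d)>0$ such that for every admissible family, $s\ge4$ and $0\le l\le k$,
\begin{equation}\label{key1}
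\Big\|\sup_{\eps>0}\Big|\sum_Q(b-\av bQ)^l\,K^{\omega,\eps}_{Q,s}*h_Q\Big|\Big\|_2\lesssim2^{-\delta s}\|\omega\|_\infty\Sigma^{1/2}.
\end{equation}
Second, if $J$ is a finite set and $\omega_\nu$ is an even $N_\nu$-block for each $\nu\in J$, then
\begin{equation}\label{key2}
\Big\|\sum_{\nu\in J}N_\nu^{-2}T_{\omega_\nu,b}\Big\|_{2\to2}\lesssim(\#J)^{1-\alpha},\qquad\alpha=\frac1{4d+1}.
\end{equation}
Lemma \ref{block} alone would give only $\#J$ here.

\medskip
{\it Proof of Theorems \ref{main} and \ref{max}.} The truncations $b_R=\max(-R,\min(R,b))$ satisfy $\|b_R\|_{\BMO}\le2\|b\|_{\BMO}$, and $b_R^lf\to b^lf$ in $L^2$. So by \eqref{f1} and Fatou's lemma we may assume that $b$ is bounded. By homogeneity we may take $\|b\|_{\BMO}\le1$ and $\lambda=5$. Treating $\Omega_o$ and $\Omega_e$ separately, we are left with three cases:
\begin{itemize}
\item[(A)] $\Omega\in L(\log L)^k$ is odd, and we estimate $T^{k,*}_{\Omega,b}$;
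\item[(B)] $\Omega\in L(\log L)^{k+1}$, and we estimate $T^{k,*}_{\Omega,b}$;
\item[(C)] $k=1$, $\Omega\in\M$ is even, and we estimate $T_{\Omega,b}$.
\end{itemize}

{\it Decomposition of $\Omega$.} Let $E_0=\{|\Omega|\le4\}$ and $E_\nu=\{2^{N_\nu}<|\Omega|\le2^{N_{\nu+1}}\}$ for $\nu\ge1$. Let $\Omega_\nu$ be $\Omega\chi_{E_\nu}$ minus its mean on the sphere. Put $a_\nu=\|\Omega_\nu\|_1+2^{1-N_\nu}$ and $\omega_\nu=\Omega_\nu/a_\nu$. Then $\Omega=\sum_\nu a_\nu\omega_\nu$, and $\omega_\nu$ is an $N_\nu$-block, odd or even if $\Omega$ is. Moreover $a_0\lesssim1$ and
$$a_\nu\le4\tau_\Omega(2^{N_{\nu-1}})+2^{1-N_\nu}\qquad(\nu\ge1).$$
We choose heights $\lambda_\nu\ge1$ so that
\begin{equation}\label{heights}
\sum_\nu a_\nu N_\nu\lesssim1,\qquad\sum_{\nu:\,\lambda_\nu<t}a_\nu N_\nu^{k+1}\lesssim\log^k(e+t)\quad(t>0).
\end{equation}
In case (A), $\sum a_\nu N_\nu^k\lesssim1$ and we take $\lambda_\nu=2^{N_\nu}$. In case (B), $\sum a_\nu N_\nu^{k+1}\lesssim1$ and we take $\lambda_\nu=1$. In both cases \eqref{heights} is immediate.

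In case (C), the numbers $c_\nu=a_\nu N_\nu^2$ satisfy $\sum_{\nu\in J}c_\nu\le A\log(1+\#J)$ for all finite $J$, with $A\lesssim1$. In particular $0<c_\nu\le A$, which gives the first part of \eqref{heights}. The sets
$$J_r=\{\nu:2^{-r-1}A<c_\nu\le2^{-r}A\},\qquad r\ge0,$$
partition the indices, and $\#J_r\lesssim(r+1)2^r$. So \eqref{key2} gives
\begin{equation}\label{theta}
\Big\|\sum_{\nu\in J_r}a_\nu T_{\omega_\nu,b}\Big\|_{2\to2}\lesssim2^{-r}(\#J_r)^{1-\alpha}\lesssim2^{-\alpha r/2}.
\end{equation}
Take $\lambda_\nu=2^{\alpha r/2}$ for $\nu\in J_r$. Only $O(t^{4/\alpha})$ indices have $\lambda_\nu<t$, and the second part of \eqref{heights} follows.

{\it Decomposition of $f$.} Put $I=\int\Phi_k(|f|)$. Let $\mathcal S$ be the family of maximal dyadic cubes with $\av{\Phi_k(|f|)}{Q}>1$. These averages are at most $2^d$, we have $\Sigma\le I$, and $|f|\le1$ almost everywhere outside the cubes. Let $f_\nu^+=f\chi_{\{|f|>\lambda_\nu\}}$ and $f_\nu^-=f-f_\nu^+$. For $0\le l\le k$ define
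$$u_{Q,\nu,l}=(\av bQ-b)^lf_\nu^+\chi_Q,\qquad h_{Q,\nu,l}=u_{Q,\nu,l}-\av{u_{Q,\nu,l}}{Q}\chi_Q.$$
By \eqref{young}, $\av{|u_{Q,\nu,l}|}{Q}\lesssim1$. So each family $\{h_{Q,\nu,l}\}_Q$ is admissible up to a constant factor. Two applications of the binomial theorem give, for $y\in Q$,
\begin{align*}
(b(x)-b(y))^kf_\nu^+(y)={}&\sum_{i=0}^k(b(x)-b(y))^ig_{\nu,i}(y)\\
&+\sum_{l=0}^k\binom kl(b(x)-\av bQ)^{k-l}h_{Q,\nu,l}(y),
\end{align*}
where
$$g_{\nu,i}=\sum_Q\sum_{l\le k-i}\binom kl\binom{k-l}i\av{u_{Q,\nu,l}}{Q}(b-\av bQ)^{k-l-i}\chi_Q.$$
By \eqref{jn}, $\|g_{\nu,i}\|_2^2\lesssim I$. Note that $f^-_\nu$ and $g_{\nu,i}$ depend on $\nu$ only through $\lambda_\nu$. We obtain $T^k_{\Omega,b;\eps}f={\rm U}_1^\eps+{\rm U}_2^\eps+{\rm U}_3^\eps$, with
\begin{gather*}
{\rm U}_1^\eps=\sum_\nu a_\nu T^k_{\omega_\nu,b;\eps}f_\nu^-,\qquad{\rm U}_2^\eps=\sum_\nu\sum_ia_\nu T^i_{\omega_\nu,b;\eps}g_{\nu,i},\\
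{\rm U}_3^\eps=\sum_\nu\sum_l\binom kla_\nu\sum_{s\in\Z}\sum_Q(b-\av bQ)^{k-l}K^{\omega_\nu,\eps}_{Q,s}*h_{Q,\nu,l}.
\end{gather*}

{\it Estimate of ${\rm U}_3^\eps$.} The terms with $s\le3$ vanish outside $\bigcup_QQ^3$, a set of measure $O(I)$. Let $C_1=\max(4,3/\delta)$. By \eqref{key1}, the supremum over $\eps$ of the part with $s>C_1N_\nu$ has $L^2$ norm
$$\lesssim\sum_\nu a_\nu8^{N_\nu}\sum_{s>C_1N_\nu}2^{-\delta s}I^{1/2}\lesssim I^{1/2}.$$
For $4\le s\le C_1N_\nu$ and $y\in Q$ we have
$$\int|b(x)-\av bQ|^{k-l}|K^{\omega_\nu}_{Q,s}(x-y)|\,dx\lesssim N_\nu^{k-l}.$$
Indeed, the integrand lives on $Q^s$, and $|\av bQ-\av b{Q^s}|\lesssim N_\nu$. Where $|b-\av b{Q^s}|\le3N_\nu/\kappa$, use $\|K^{\omega_\nu}_{Q,s}\|_1\lesssim1$. Elsewhere use $|K^{\omega_\nu}_{Q,s}|\lesssim8^{N_\nu}/|Q^s|$ and \eqref{jn}. Therefore the supremum over $\eps$ of the part with $4\le s\le C_1N_\nu$ has $L^1$ norm
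\begin{align*}
&\lesssim\sum_\nu a_\nu N_\nu\sum_Q\int_Q\big(N_\nu^k+|b-\av bQ|^k\big)|f_\nu^+|\\
&\lesssim\sum_Q\int_Q\big(\Phi_k(|f|)+|b-\av bQ|^k|f|\big)\lesssim I,
\end{align*}
by \eqref{heights} and \eqref{young}. In all three cases, then, $|\{\sup_\eps|{\rm U}_3^\eps|>1\}|\lesssim I$.

{\it Estimates of ${\rm U}_1^\eps$ and ${\rm U}_2^\eps$.} In cases (A) and (B), Lemma \ref{block} gives $\|\sup_\eps|{\rm U}_2^\eps|\|_2^2\lesssim I$. In case (B) it gives the same bound for ${\rm U}_1^\eps$, because $\|f_\nu^-\|_2^2\le I$.

For ${\rm U}_1^\eps$ in case (A), let $f_0=f\chi_{\{|f|\le1\}}$ and $f_m=f\chi_{\{2^{m-1}<|f|\le2^m\}}$ for $m\ge1$. Then
$$\sup_\eps|{\rm U}_1^\eps|\le\sum_{m\ge0}F_m,\qquad F_m=\sum_{\nu:\,N_\nu\ge m}a_\nu T^{k,*}_{\omega_\nu,b}f_m.$$
Take $p_m=1+1/(m+1)$, so that $p_m'=m+2\le3N_\nu$ in this sum. Lemma \ref{block} gives $\|F_m\|_{p_m}\lesssim(m+1)\|f_m\|_{p_m}$, and hence $\int F_m^{p_m}\lesssim(m+1)\|f_m\|_1$. Since $F_m\le2^{-m}+2F_m^{p_m}$ pointwise,
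$$|\{\sup_\eps|{\rm U}_1^\eps|>3\}|\le2\sum_m\int F_m^{p_m}\lesssim I.$$

In case (C) we let $\eps\to0$ term by term in ${\rm U}_1^\eps$ and ${\rm U}_2^\eps$. This is legitimate by \eqref{f1}, since $b$ is bounded and $\sum a_\nu N_\nu<\infty$. Call the limits ${\rm U}_1$ and ${\rm U}_2$. For $\nu\in J_r$, the functions $f_\nu^-$ and $g_{\nu,1}$ depend only on $r$, and $\|f_\nu^-\|_2\le2^{\alpha r/4}I^{1/2}$. We use \eqref{theta} for these terms and Lemma \ref{block} for the terms with $i=0$. This gives
$$\|{\rm U}_1\|_2+\|{\rm U}_2\|_2\lesssim\Big(\sum_r2^{-\alpha r/4}+\sum_\nu a_\nu N_\nu\Big)I^{1/2}\lesssim I^{1/2}.$$
Chebyshev's inequality completes the proof in each case.\qed

\section{Proof of inequality \eqref{key1}}

The first three steps treat $l=0$. They follow Lai \cite{lai} and, more closely, Bhojak and Shrivastava \cite{bs}, who build on ideas of Honz\'ik and of Krause and Lacey. A version of \eqref{key1} for $l=1$ and dyadic truncations is proved in \cite{lx} by a microlocal analysis of the commutator.

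We may assume that $\|\omega\|_\infty\le1$ and, by Fatou's lemma, that $\mathcal S$ is finite. We have $|K^\omega_{Q,s}|*|h_Q|\lesssim2^{-sd}\chi_{Q^s}$. Put $W=2^{-sd}\sum_Q\chi_{Q^s}$. Since $\int W|g|\lesssim\int_{\bigcup Q}Mg$, duality gives
\begin{equation}\label{W}
\|W\|_q^q\lesssim_q\Sigma,\qquad1\le q<\infty.
\end{equation}

{\it Step 1.} Let $F=u+v$ be the sum in Lemma \ref{seeger}. Then $|F|\lesssim W$. Considering separately the points where $|v|\le|F|/2$, we get $|F|^2\lesssim|u|^2+|v|^{1/2}W^{3/2}$. By the Cauchy-Schwarz inequality and \eqref{W},
\begin{equation}\label{L2}
\|F\|_2^2\lesssim2^{-\delta_0s/2}\Sigma.
\end{equation}
This applies to every subfamily of $\mathcal S$, with its own $\Sigma$.

{\it Step 2.} Let $F_Q=K^\omega_{Q,s}*h_Q$ and $F^*=\sup_t|\sum_{\ell(Q)\ge t}F_Q|$. Each $Q^s$ lies in a cube $R_Q$ of side $4\ell(Q^s)$ from one of the $3^d$ shifted dyadic grids. Splitting $\mathcal S$, we may assume that only one grid occurs. Let $\mathcal R$ be the set of distinct cubes $R_Q$. Let $G_i$ be the sum of those $F_Q$ for which $R_Q$ is contained in exactly $i$ members of $\mathcal R$. The members of $\mathcal R$ containing a point $x$ form a chain. So $F^*(x)\le\max_{i_0\le n(x)}|\sum_{i\le i_0}G_i(x)|$, where $n(x)$ is the length of the chain.

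The set $Z=\{n(x)>2^{(d+1)s}\}$ has measure $O(2^{-s}\Sigma)$, so $\int_ZW^2\lesssim2^{-s/2}\Sigma$ by \eqref{W}. Off $Z$, the binary expansion of $i_0$ gives
$$(F^*)^2\lesssim s\sum_D\Big|\sum_{i\in D}G_i\Big|^2,$$
where $D$ runs over the dyadic intervals of integers in $(0,2^{(d+1)s}]$. Each $i$ lies in $O(s)$ of them. By \eqref{L2}, $\|F^*\|_2^2\lesssim s^22^{-\delta_0s/2}\Sigma$.

{\it Step 3.} Let $\mathcal S_j=\{Q\in\mathcal S:\ell(Q)=2^{j-s}\}$, and let $W_j$ and $\Sigma_j$ be the corresponding parts of $W$ and $\Sigma$. A sharp truncation at $\eps$ differs from a sum in the definition of $F^*$ only for the at most two $j$ with $2^{j-1}<\eps<2^{j+1}$. So it remains to bound $\sum_j\|V_j\|_2^2$, where
$$V_j=\sup_{2^{j-1}<\eps<2^{j+1}}\Big|\sum_{Q\in\mathcal S_j}K^{\omega,\eps}_{Q,s}*h_Q\Big|.$$
Let $P=\lceil2^{\delta_0s/(4n_0+4)}\rceil$. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Replace $\chi_{\{|x|>\eps\}}$ by $\zeta(P2^{-j}|x|-i)$, where $i=\lfloor P2^{-j}\eps\rfloor\le2P$. This changes the kernel only on an annulus of width $2^j/P$. The cubes of $\mathcal S_j$ that meet a translate of this annulus have total measure $O(2^{jd}/P)$. So the error is $O(\min(P^{-1},W_j))$, uniformly in $\eps$. To each of the $O(P)$ smooth kernels we apply \eqref{L2}, losing a factor $P^{2n_0}$. Thus
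$$\|V_j\|_2^2\lesssim\big(P^{-1}+P^{2n_0+1}2^{-\delta_0s/2}\big)\Sigma_j\lesssim P^{-1}\Sigma_j.$$
This proves \eqref{key1} for $l=0$, with some exponent $\delta_1>0$.

{\it Step 4.} Let $\eps(x)$ be measurable with finitely many values, and put
$$G(z)(x)=\sum_Qe^{z(b(x)-\av bQ)}\,\big(K^{\omega,\eps(x)}_{Q,s}*h_Q\big)(x).$$
This is an entire $L^2$-valued function, bounded on vertical strips. If ${\rm Re}\,z=0$, then $|e^{zb}|=1$ and the family $\{e^{-z\av bQ}h_Q\}$ is admissible. Hence $\|G(z)\|_2\lesssim2^{-\delta_1s}\Sigma^{1/2}$. If $|{\rm Re}\,z|=\kappa$ and $g\in L^2$, then H\"older's inequality and \eqref{jn} give
\begin{align*}
\int|G(z)g|&\lesssim2^{Cs}\sum_Q|Q|\,\av{e^{\kappa|b-\av b{Q^s}|}|g|}{Q^s}\\
&\lesssim2^{Cs}\int_{\bigcup Q}\big(M(|g|^{3/2})\big)^{2/3}\lesssim2^{Cs}\Sigma^{1/2}\|g\|_2.
\end{align*}
By the three lines theorem, $\|G(z)\|_2\lesssim2^{-\delta_1s/2}\Sigma^{1/2}$ on a strip $|{\rm Re}\,z|\le\kappa'$, with $\kappa'>0$ independent of $s$. Cauchy's formula for $G^{(l)}(0)$ yields \eqref{key1} with $\delta=\delta_1/2$.\qed

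\section{Proof of inequality \eqref{key2}}

Let $\psi$ be smooth and radial, supported in $\{|\xi|\le1\}$ and equal to $1$ on $\{|\xi|\le1/2\}$. Put $S_j=\psi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$, so that $\|\Delta_jb\|_\infty\lesssim1$. Let $\mathcal A=\{1/8\le|\xi|\le2\}$. In the next two lemmas $f$ and $g$ have Fourier support in $\mathcal A$, and $d\mu=(|\widehat f|^2+|\widehat g|^2)d\xi$ is a probability measure.

\begin{lemma}\label{band}
Let $\sigma$ be a bounded multiplier, and let $\beta\in L^\infty$ have Fourier support in $\{|\xi|\le2^{-i}\}$. Then
$$|\langle[\beta,\sigma(D)]f,g\rangle|\lesssim\|\beta\|_\infty\min\Big\{\|\sigma\|_{L^2(\mu)},\ \sup_{\xi,\tilde\xi\in\mathcal A,\ |\xi-\tilde\xi|\le C2^{-i}}|\sigma(\xi)-\sigma(\tilde\xi)|\Big\}.$$
\end{lemma}

\begin{proof}
The left side equals $|\langle\beta\sigma(D)f,g\rangle-\langle\beta f,\bar\sigma(D)g\rangle|$, which gives the first bound. For the second, split $\widehat f$ and $\widehat g$ along a grid of cubes of side $2^{-i}$. Only pairs of cubes at distance at most $2^{-i}$ interact. For each such pair, subtract from $\sigma$ its value at a point of $\mathcal A$ in the first cube; this leaves the commutator unchanged. Apply the same identity to each pair, and sum by the Cauchy-Schwarz inequality.
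\end{proof}

Define the seminorm $\Lambda(\sigma)=\sum_{i\ge4}|\langle[\Delta_{-i}b,\sigma(D)]f,g\rangle|$. Suppose that $\sigma$ has Lipschitz constant $O(2^L)$ on $\mathcal A$, where $L\ge1$. Using the first bound of Lemma \ref{band} for $i\le2L$ and the second for $i>2L$, we get
\begin{equation}\label{lip}
\Lambda(\sigma)\lesssim L\|\sigma\|_{L^2(\mu)}+2^{-L}.
\end{equation}
For $v\in\R^d$ let $p_v(\xi)=(1-|\xi'\cdot v|)_+$. Its Lipschitz constant on $\mathcal A$ is $O(|v|)$. The next lemma is an instance of Dudley's entropy bound \cite{du}.

\begin{lemma}\label{cover}
Let $0<\eps\le1$. If $p_{v_1},\dots,p_{v_R}$ have mutual distances at least $\eps$ in $L^2(\mu)$, then $R\lesssim\eps^{-4d}$.
\end{lemma}

\begin{proof}
Assume $R\ge2$. The mutual distances in $L^1(\mu)$ are at least $\eps^2$. Choose $L=\lceil2\eps^{-2}\log R\rceil$ independent points $(\xi_l,u_l)$, with $\xi_l$ distributed by $\mu$ and $u_l$ uniform on $[0,1]$. Two given sets $\{l:p_{v_i}(\xi_l)>u_l\}$ coincide with probability at most $(1-\eps^2)^L\le R^{-2}$. So for some choice of the points, all $R$ sets are distinct.

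Now $p_v(\xi_l)>u_l$ means $|\xi_l'\cdot v|<1-u_l$. The set attached to $v$ is therefore determined by the face containing $v$ in an arrangement of $2L$ hyperplanes in $\R^d$. There are $O(L^d)$ faces. Hence $R\lesssim\eps^{-2d}\log^dR$, and the lemma follows.
\end{proof}

{\it Proof of \eqref{key2}.} Let $n=\#J$ and $T=\sum_{\nu\in J}N_\nu^{-2}T_{\omega_\nu}$. Since $\omega_\nu$ is even with mean value zero, $T_{\omega_\nu}$ has the multiplier
$$m_\nu(\xi)=\int_{S^{d-1}}\omega_\nu(\theta)\log\frac1{|\xi'\cdot\theta|}\,d\theta.$$
It is continuous away from the origin, and $|m_\nu|\lesssim N_\nu$. In particular $\|T\|_{2\to2}\lesssim1$.

Write $bf=\Pi f+\sum_jS_{j-4}b\,\Delta_jf$, where $\Pi f=\sum_i\Delta_ib\,S_{i+3}f$. The paraproduct $\Pi$ has norm $O(1)$ on $L^2$. This standard fact follows by splitting $S_{i+3}=S_{i-4}+(S_{i+3}-S_{i-4})$ and applying Carleson's inequality $\sum_i\|\Delta_ib\,S_{i+c}u\|_2^2\lesssim_c\|u\|_2^2$, with $u=f$ for the first part and $u$ the dual function for the second. We have
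$$[b,T]=[\Pi,T]+\sum_j[S_{j-4}b,T]\Delta_j.$$
The $j$-th term of the sum involves only frequencies in $2^j\mathcal A$, in both its input and its output. By almost orthogonality and dilation invariance, it suffices to show that $|\langle[S_{-4}b,T]f,g\rangle|\lesssim n^{1-\alpha}$ for $f,g$ as in the lemmas. By Lemma \ref{band}, $\langle[S_{-i}b,T]f,g\rangle\to0$ as $i\to\infty$. So it suffices to prove
\begin{equation}\label{goal}
\sum_{\nu\in J}N_\nu^{-2}\Lambda(m_\nu)\lesssim n^{1-\alpha}.
\end{equation}

For $0<u\le1$ we have $\log(1/u)=1-u+\int_1^\infty(1-tu)_+\,dt/t$. Therefore
$$m_\nu=\sigma_{\nu,1}+\int_1^\infty\sigma_{\nu,t}\frac{dt}t,\qquad\sigma_{\nu,t}=\int_{S^{d-1}}\omega_\nu(\theta)p_{t\theta}\,d\theta.$$
The function $\sigma_{\nu,t}$ has Lipschitz constant $O(t)$. Also $|\sigma_{\nu,t}|\lesssim8^{N_\nu}/t$, because $\{\theta:|\xi'\cdot\theta|<1/t\}$ has measure $O(1/t)$. By \eqref{lip}, the range $t>16^{N_\nu}$ contributes $O(1)$ to $\Lambda(m_\nu)$. Since $\|\omega_\nu\|_1\le1$, there are vectors $v_\nu$ with $|v_\nu|\le16^{N_\nu}$ and
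$$\Lambda(m_\nu)\lesssim1+N_\nu\Lambda(p_{v_\nu}).$$

By Lemma \ref{cover}, we can split $J$ into $O(\eps^{-4d})$ classes, in each of which the functions $p_{v_\nu}$ are within $2\eps$ of one another in $L^2(\mu)$. If $\nu_0$ is the least element of the class of $\nu$, then \eqref{lip} gives
$$\Lambda(p_{v_\nu})\le\Lambda(p_{v_\nu}-p_{v_{\nu_0}})+\Lambda(p_{v_{\nu_0}})\lesssim\eps N_\nu+N_{\nu_0}.$$
The sum of $N_{\nu_0}/N_\nu$ over a class is at most $2$. So the left side of \eqref{goal} is $O(\eps n+\eps^{-4d})$. Take $\eps=n^{-\alpha}$.\qed

\section{Proof of Theorems \ref{orlicz} and \ref{ri}}

Write $x=(x_1,\bar x)$. For an integrable $w\ge0$ supported in the unit ball of $\R^{d-1}$, let $\Omega_w(\theta)=|\theta_1|^{-d}w(\bar\theta/\theta_1)$. This even function is supported where $|\theta_1|\ge2^{-1/2}$. We have $\|\Omega_w\|_1=2\|w\|_1$ and
\begin{equation}\label{slope}
\int\frac{\Omega_w(x-y)}{|x-y|^d}g(y)\,dy=\int w(\sigma)\int_\R g(x+t(1,\sigma))\frac{dt}{|t|}\,d\sigma.
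\end{equation}
Our kernels are
$$\Omega_w^o={\rm sgn}(\theta_1)\Omega_w,\qquad\Omega_w^e=\Omega_w-C_d\|w\|_1\chi_{\{|\theta_1|<1/2\}},$$
with $C_d$ chosen so that $\Omega^e_w$ has mean value zero.

Our symbols have the form $b(x)=B(x_1,|x''|)$, where $x''$ is a nonempty group of coordinates other than $x_1$ and $|\nabla B(x_1,r)|\lesssim1/r$. Any such $b$ has BMO norm $O(1)$. Indeed, on a cube of side $s$ the function $B(x_1,\max(|x''|,s))$ has gradient $O(1/s)$, and it differs from $b$ by $O(\log^+(s/|x''|))$, whose average is $O(1)$.

Fix a $4$-periodic Lipschitz function $\gamma:\R\to[0,1]$ with $\gamma=1$ on $[0,1]$ and $\gamma=0$ on $[2,3]$. Then $b_0(x)=\gamma(x_1)\log^+(1/|\bar x|)$ is in BMO.

\begin{lemma}\label{cap}
Let $(\Omega,a)$ be $(\Omega_w^e,k+1)$ or $(\Omega_w^o,k)$. Suppose that $T^k_{\Omega,b_0}$ satisfies \eqref{end} or is of weak type $(p,p)$, with constant $C_0$. Then
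$$\log^a(1/\rho)\int_{|\sigma|\le\rho}w\le C(C_0,d,k,p),\qquad0<\rho<2^{-7}.$$
\end{lemma}

\begin{proof}
Let $R=\lfloor(8\rho)^{-1/2}\rfloor$. In the even case put
\begin{align*}
F&=\{y:y_1\in[0,8R]\cap([0,1]+4\Z),\ |\bar y|\le1/R\},\\
G&=\{x:x_1\in[0,4R]\cap([2,3]+4\Z),\ |\bar x|\le1/(2R)\}.
\end{align*}
Then $|G|\approx|F|$, $b_0=0$ on $G$, and $b_0\ge\log R$ on $F$. For $x\in G$ and $y\in F$ we have $|x_1-y_1|\ge1\ge|\bar x-\bar y|$, so $\Omega(x-y)=\Omega_w(x-y)\ge0$. In \eqref{slope} keep only $|\sigma|\le\rho$ and $0<t\le4R$, where $|t\sigma|\le1/(2R)$. This gives
$$|T^k_{\Omega,b_0}\chi_F|\gtrsim\log^{k+1}R\int_{|\sigma|\le\rho}w\qquad\text{on }G.$$
In the odd case restrict $F$ and $G$ to $y_1\in[0,1]$ and $x_1\in[2,3]$. The kernel is again nonnegative, and the same bound holds with $\log^kR$. Since $|G|\approx|F|$, either hypothesis forces these lower bounds to be $O(1)$.
\end{proof}

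{\it Proof of Theorem \ref{orlicz}.} Let $a=k+1$ in the even case and $a=k$ in the odd case. Choose $t_i\to\infty$ with $\Psi(t_i)\le4^{-i}t_i\log^at_i$ and $\sum_i2^i\log^{-a}t_i\le1$. Let $w_i=t_i\chi_{\{|\sigma|\le\rho_i\}}$, with $\rho_i$ determined by $\|w_i\|_1=2^i\log^{-a}t_i$. We may assume $\rho_i<2^{-7}$, and we have $\log(1/\rho_i)\gtrsim\log t_i$. For $w=2^{-d/2}\sup_iw_i$,
$$\int\Psi(\Omega_w)\le2\sum_i\Psi(t_i)\|w_i\|_1/t_i<\infty,\qquad\log^a(1/\rho_i)\int_{|\sigma|\le\rho_i}w\gtrsim2^i.$$
By Lemma \ref{cap}, $b_0$ and $\Omega_w^e$ (or $\Omega_w^o$) have the required properties. The failure occurs at points away from the support of the test function, where no principal value is involved.\qed

\medskip
{\it Proof of Theorem \ref{ri}.} Theorem \ref{main} shows that (a) implies (b). Assume (b). Constants may now depend on $\Omega_0$ and on the constant in (b). Put $\tau=\tau_{\Omega_0}$ and
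$$a_\nu=\tau(2^{N_\nu})-\tau(2^{N_{\nu+1}}),\qquad c_\nu=N_\nu^2a_\nu.$$
Since $N_\nu^2\tau(2^{N_\nu})=\sum_{i\ge0}4^{-i}c_{\nu+i}$, it suffices to show that
\begin{equation}\label{target}
\sum_{\nu\in J}c_\nu\lesssim\log n\qquad\text{whenever }\#J\le n,\ n\ge2.
\end{equation}

{\it The kernels.} Fix a negative power $\kappa_1$ of $2$ with $4(d-1)\kappa_1\le1$. Put $\ell_\nu=\kappa_1N_\nu$, $L_\nu=2^{\ell_\nu}$ and $\rho_\nu=L_\nu^{-4}$. Let $w_\nu$ be the uniform probability density on a ball of radius $\rho_\nu$ inside the unit ball of $\R^{d-1}$. Let $w=\sum_{\nu\in J}a_\nu w_\nu$ and $\Omega=\Omega_w^e=\sum_{\nu\in J}a_\nu\Omega^e_{w_\nu}$.

We have $\|\Omega^e_{w_\nu}\|_1=4$ and $\|\Omega^e_{w_\nu}\|_\infty\lesssim2^{N_\nu}$. Given $t\ge0$, the terms of $\Omega$ with $2^{N_\nu}<t$ have total supremum $O(t)$, and the others have total $L^1$ norm at most $4\tau(t)$. So $\tau_{c\Omega}\le\tau$ for a fixed $c>0$. By (b), $T_{\Omega,b}$ satisfies \eqref{end} uniformly in $J$ and in the position of the balls.

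Taking $J=\{\nu\}$ and the ball centred at $0$, Lemma \ref{cap} gives $c_\nu\lesssim1$. So we may assume that $n$ is large. The indices with $N_\nu<n^{10}$ or $c_\nu<1/n$ contribute $O(\log n)$ to \eqref{target}, and we discard them. Splitting into residue classes, we may also assume that distinct elements of $J$ differ by at least $q$, an absolute constant $q\ge3$ to be fixed below.

Choose distinct integers $H_\nu\in[n^2c_\nu,2n^2c_\nu]$. This is possible because each of these intervals has length at least $n$. Then $n\le H_\nu\lesssim n^2$. Centre the ball of $w_\nu$ at $(1/H_\nu,0,\dots,0)$.

{\it The symbol and the test function.} Write $x=(x_1,x_2,x'')$ with $x''\in\R^{d-2}$, and set
$$b(x)=\sum_{\nu\in J}\gamma(x_1/L_\nu)\min\Big\{\ell_\nu,\,2\log_2^+\frac{L_\nu}{|x''|}\Big\}.$$
The shells $L_\nu^{1/2}<|x''|<L_\nu$ are disjoint, and $\sum_\nu L_\nu^{-1}\log^+(L_\nu/r)\lesssim1/r$. So $|\nabla b|\lesssim1/|x''|$ and $\|b\|_{\BMO}\lesssim1$. For $|x''|\le1$ we have $b(x)=\beta(x_1)=\sum_\nu\ell_\nu\gamma(x_1/L_\nu)$, and
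\begin{equation}\label{incr}
|\beta(x_1+t)-\beta(x_1)|\lesssim\sum_{\nu\in J}\ell_\nu\min\Big(1,\frac{|t|}{L_\nu}\Big)\lesssim\min\big\{\log(2+|t|),\,n^{-10}|t|^{1/2}\big\}.
\end{equation}
Let $\dZ{u}$ denote the distance from $u$ to $\Z$, and let $\eta=n^{-4}$. Put
$$E=\{x:\dZ{x_1}\le\eta,\ \dZ{x_2}\le\eta,\ |x''|\le1\}.$$
Let $G_\nu$ be the set of $x$ with $|x''|\le1/2$, $x_1/L_\nu\in[2,3]+4\Z$, and
$$\dZ{H_\nu x_2-x_1}\le H_\nu\eta/4,\qquad\dZ{H_\mu x_2-x_1}>3H_\mu\eta\quad\text{for all }\mu\in J\setminus\{\nu\}.$$
The sets $G_\nu$ are disjoint. For $\mu\ne\nu$, the functions $H_\nu x_2-x_1$ and $H_\mu x_2-x_1$ are independent and uniformly distributed modulo $1$ on the unit square. Also $6\eta\sum_\mu H_\mu\le1/2$, and $L_\nu$ is an integer. So, per unit area in $(x_1,x_2)$, the measure of $G_\nu$ is $\gtrsim H_\nu\eta\ge n^{-2}c_\nu$, while that of $E$ is $O(n^{-8})$. We claim that
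\begin{equation}\label{claim}
|T_{\Omega,b}\chi_E(x)|\gtrsim n^{-6},\qquad x\in G_\nu,\ \nu\in J.
\end{equation}

{\it Proof of \eqref{claim}.} Since $d\ge3$, the integral $\int_{|z''|\le2}|z|^{1/2-d}dz$ is finite. By \eqref{incr}, the integral defining $T_{\Omega,b}\chi_E(x)$ converges absolutely and uniformly for $|x''|\le1$, and the negative part of $\Omega$ contributes $O(n^{-10})$. By \eqref{slope}, the rest is $-\sum_\mu a_\mu I_\mu$, where
$$I_\mu=\int w_\mu(\sigma)\int_\R\big(\beta(x_1+t)-\beta(x_1)\big)\chi_E(y)\frac{dt}{|t|}\,d\sigma,\qquad y=x+t(1,\sigma).$$

First consider $|t|>\eta/(2\rho_\mu)$. The set of $\sigma$ with $|y''|\le1$ has $w_\mu$-measure $O(\min(1,1/(|t|\rho_\mu)))$. By \eqref{incr}, this range contributes $O(N_\mu\log n)$ to $I_\mu$. In total it contributes $O(\log n\sum_\mu N_\mu^{-1})=O(n^{-9})$.

Now let $|t|\le\eta/(2\rho_\mu)$. Then $|y''|\le1$ and $|y_2-x_2-t/H_\mu|\le\eta/2$. If $y\in E$, it follows that $\dZ{H_\mu x_2-x_1}\le3H_\mu\eta$. So for $\mu\ne\nu$ this range contributes nothing.

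For $\mu=\nu$, write $H_\nu x_2-x_1=i+u_0$ with $i\in\Z$ and $|u_0|\le H_\nu\eta/4$. The condition $\dZ{y_1}\le\eta$ says that $t=j-x_1+u$ with $j\in\Z$ and $|u|\le\eta$. In that case $y_2$ is within $\eta$ of $(i+j)/H_\nu$. Since $2\eta<1/H_\nu$, we conclude that $y\in E$ exactly when
$$t\in Y=-x_1-i+H_\nu\Z+[-\eta,\eta].$$
By \eqref{incr}, the part $|t|\le H_\nu$ contributes $O(n^{-9})$. For $|t|\le L_\nu^4$ we have, because $\gamma(x_1/L_\nu)=0$,
$$\beta(x_1+t)-\beta(x_1)\ge\ell_\nu\gamma\big((x_1+t)/L_\nu\big)-2^{2-q}\ell_\nu.$$
Indeed, the indices below $\nu$ contribute at most $2^{1-q}\ell_\nu$ in absolute value, and those above $\nu$ contribute $O(n^{-10})$. The set $Y$ has period $H_\nu$ and density $2\eta/H_\nu$, and $L_\nu$ is much larger than both $H_\nu$ and $1/\eta$. So, with absolute constants,
$$\int_{Y\cap[L_\nu^2,L_\nu^3]}\gamma\Big(\frac{x_1+t}{L_\nu}\Big)\frac{dt}t\gtrsim\frac{\eta\ell_\nu}{H_\nu},\qquad\int_{Y\cap\{H_\nu<|t|\le L_\nu^4\}}\frac{dt}{|t|}\lesssim\frac{\eta\ell_\nu}{H_\nu}.$$
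For $q$ large enough, the range $H_\nu<|t|\le\eta/(2\rho_\nu)$ therefore contributes to $a_\nu I_\nu$ at least a constant times
$$a_\nu\ell_\nu^2\eta/H_\nu\approx c_\nu\eta/H_\nu\approx n^{-6}.$$
All the other contributions add up to $O(n^{-9})$, and \eqref{claim} follows.

{\it Conclusion.} Apply \eqref{end}, with $\lambda$ a small multiple of $n^{-6}$, to the characteristic function of $E\cap\{|x_1|,|x_2|\le2R\}$. By the uniform convergence noted above, for large $R$ the bound \eqref{claim} persists at the points of $G_\nu$ with $|x_1|,|x_2|\le R$. Dividing by $R^2$ and letting $R\to\infty$, we get
$$n^{-2}\sum_{\nu\in J}c_\nu\lesssim n^{-8}\Phi_1(Cn^6)\lesssim n^{-2}\log n.$$
This is \eqref{target}.\qed

\end{document}
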